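\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\title{Invariant manifolds and equilibrium states for horseshoes with an internal tangency:\\ a proof by square roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Leplaideur and Rios on horseshoes with an internal homoclinic tangency: the existence of stable and unstable manifolds, and the existence and uniqueness of equilibrium states for H\"older potentials. In the coordinates $(\sqrt x,\sqrt y)$ every branch of the map, written in cross form, is a uniform contraction. The invariant manifolds and the symbolic coding then come from a single application of the contraction principle.
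\end{abstract}

\section{Introduction and statement of results}

The aim of this note is to give a short proof of the two main theorems of \cite{LR}. They concern a family of planar horseshoes, studied by Rios in \cite{Rios}, whose limit set contains an orbit of homoclinic tangency. Because of this orbit the map is neither uniformly hyperbolic nor expansive, and the classical theory does not apply to it directly.

Cao, Luzzatto and Rios \cite{CLR} showed that the Lyapunov exponents of these maps stay away from zero. Leplaideur and Rios \cite{LR} then constructed invariant manifolds and a H\"older coding by three symbols, from which they deduced the uniqueness of equilibrium states. Their proof uses cone fields that degenerate at the tangency, crossing estimates for parabolas and small parallelograms, an induced map, charts of variable size and a graph transform. The unstable Jacobian of the same model is treated in \cite{Lep}. For the H\'enon map at its first bifurcation, Senti and Takahasi \cite{ST} obtain a coding with the help of a binding argument near the tangency.

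We replace this analysis of returns by one observation. The fold sends a point $(x,y)$ to a point $(x',y')$ with $y'=c(x'-q)^2-\lambda x$, so that
\[
x'-q=\pm\sqrt{(\lambda x+y')/c}.
\]
The right side is not a Lipschitz function of $(x,y')$ at the origin, and this is where hyperbolicity fails. As a function of $(\sqrt x,\sqrt{y'})$, however, it is a \emph{norm}, up to sign, and hence Lipschitz. Taking square roots leaves the saddle linear and does no harm to the other branches. So all the estimates can be made in one step, with constants that do not depend on the distance to the tangency.

The tools we combine are classical. The cross form of a hyperbolic map goes back to Shilnikov \cite{Shi}; see also \cite{PY}. Orbits are found as fixed points in a space of sequences in Irwin's proof of the stable manifold theorem \cite{Irw}, and, with the two branches of a square root, in the work of Sterling and Meiss \cite{SM} on the hyperbolic H\'enon horseshoe. The metric $dx^2/x+dy^2/y$ behind our coordinates imitates the orbifold metric used by Douady and Hubbard for subhyperbolic polynomials (see \cite[Chapter V]{CG}). Expanded metrics for polynomial diffeomorphisms, allowing tangencies, appear in the work of Bedford and Smillie \cite{BS}. The choice of the three symbols, and the passage from the coding to Theorem B, are those of \cite{LR}. What is new here, to our knowledge, is the use of the two square roots to make the whole problem a uniform contraction.

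\subsection{Statement of the results}

Let $f$ be one of the maps described in Section \ref{sec-map}. It has a saddle $S=(0,0)$ at a corner of the square $\CQ=[0,1]^2$, and a point of homoclinic tangency $Q=(q,0)$, whose orbit $\CO(Q)$ is called the critical orbit. Put
\[
\Lambda=\bigcap_{n\in\Z}f^n(\CQ),\qquad \Lambda^\#=\{(x,y)\in\Lambda:\ xy\neq0\}.
\]
For $M\in\Lambda^\#$, let $E^s(M)$ and $E^u(M)$ be the spaces of vectors at $M$ whose forward, respectively backward, iterates are bounded. We shall see that these are transverse lines, so they are the contracted and expanded directions of \cite{Rios,LR}. For a curve $W$ through $M$, we write $W_\rho$ for the arc of $W$ that extends for a length $\rho$ on each side of $M$.

\begin{thmA}
Every $M\in\Lambda^\#$ has a stable manifold $W^s(M)$ and an unstable manifold $W^u(M)$. They are injectively immersed $C^1$ curves, tangent at $M$ to $E^s(M)$ and $E^u(M)$, and their points approach the orbit of $M$ exponentially fast in the future and in the past, respectively.

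There is a continuous function $l>0$ on $\Lambda^\#$, tending to $0$ as $M$ approaches the critical orbit, such that $W^s_{l(M)}(M)$ is a local graph from $E^s(M)$ to $E^u(M)$ and $W^u_{l(M)}(M)$ is a local graph from $E^u(M)$ to $E^s(M)$. Both graphs have Lipschitz constant at most $1/3$.
\end{thmA}

An \emph{equilibrium state} for a continuous function $\varphi$ on $\Lambda$ is an invariant probability measure on $\Lambda$ at which $h_\mu(f)+\int\varphi\,d\mu$ attains its maximum.

\begin{thmB}
Every H\"older continuous function $\varphi$ on $\Lambda$ has exactly one equilibrium state $\mu_\varphi$. This measure is ergodic, indeed mixing, and every open set that meets $\Lambda$ has positive measure.
\end{thmB}

No result of \cite{Rios,CLR,LR} is used in the proofs. Apart from the elementary theory of a hyperbolic fixed point, we quote only the theorem on equilibrium states of the full shift, which is stated in Section \ref{sec-thermo}.

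\subsection{Structure of the paper}

Section \ref{sec-map} describes the map and writes its branches in cross form. Section \ref{sec-root} contains the contraction estimate and constructs the orbits with a given itinerary. Theorem A is proved in Section \ref{sec-manifolds} and Theorem B in Section \ref{sec-thermo}. These last two sections are independent of each other.

\section{Horseshoes with an internal tangency}\label{sec-map}

\subsection{The map $f$}

We recall the model of \cite[Section 2.1]{LR}. It depends on parameters $\lambda<1/3$, $\sigma>3$ and $c$, and on a number $q\in(2/3,1)$. The map is $C^2$ on $\CQ$, and we fix any extension of it to a $C^2$ diffeomorphism of the plane. The square contains five disjoint regions, listed from bottom to top.

\begin{itemize}
\item On $R_1=[0,1]\times[0,\sigma^{-1}]$ we have $f(x,y)=(\lambda x,\sigma y)$.
\item The region $R_2=[0,1]\times(\sigma^{-1},h)$, where $h\ge1/3$, is mapped outside $\CQ$.
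\item On $R_3=[0,1]\times[h,h']$ the map is affine, with derivative $\operatorname{diag}(-\lambda,-\sigma)$. The image is a vertical strip in $\CQ$ that runs from the top side down to a height in $(\sigma^{-1},h]$.
\item The closed region $R_4$ lies between two graphs over $[0,1]$, which are mapped into $R_2$. It contains the point $T=(0,t)=f^{-1}(Q)$. On $R_4$,
\[
f(x,y)=\Psi\bigl(\lambda x,\sigma(y-t)\bigr).
\]
Here $\Psi$ is a $C^2$ embedding, independent of $\lambda$ and $\sigma$, which sends the vertical line with abscissa $u$ into the parabola $y'=c(x'-q)^2-u$.
\item On $R_5=[0,1]\times[1-\frac{2}{3\sigma},1]$ we have $f(x,y)=(\lambda x+1-\lambda,\ \sigma y-\sigma+1)$. In particular $P=(1,1)$ is a second saddle.
\end{itemize}
The remaining points of $\CQ$ are mapped into $R_2$. (The position of $f(R_3)$ is shown in a figure in \cite{LR}. It is forced by the behaviour of $f$ just below and just above $R_3$, once any part of $R_3$ mapped above the square is counted in $R_2$.)

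Let $V(u,\xi)$ be the second coordinate of $\Psi^{-1}(q+\xi,c\xi^2-u)$. Fix $r\in(0,1-q)$ and $K$ such that $V$ is defined on $[0,r]\times[-r,r]$ and its partial derivatives are bounded there by $K$. In \cite{LR} the constant $c$ is taken large, and then $\lambda$ and $\sigma^{-1}$ are taken small in terms of $c$ and $\Psi$. We do the same, and all we require is
\begin{equation}\label{param}
c\ge5,\qquad \lambda\le\min(1/4,r),\qquad \sigma\ge\max(4,2K),\qquad \lambda+\sigma^{-1}<cr^2 .
\end{equation}
The bounds on $\log\lambda/\log\sigma$ and the orthogonality of the partial derivatives of $f$ on $R_4$, both assumed in \cite{LR}, are not needed.

\subsection{The branches in cross form}

Let $R_4^-$ and $R_4^+$ be the parts of $R_4$ that are mapped into $\{x\le q\}$ and $\{x\ge q\}$. Put
\[
H_0=R_1,\qquad H_1=R_3\cup R_4^-,\qquad H_2=R_5\cup R_4^+ .
\]
These compact sets cover $\Lambda$, since any other point leaves $\CQ$ within two iterates. Put also
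\[
J_0=[0,\sigma^{-1}],\qquad J_1=J_2=[h,1],\qquad D_j=[0,1]\times J_j,
\]
so that $H_j\subset D_j$.

\begin{lemma}\label{lem-cross}
Let $i,j\in\{0,1,2\}$ and $(x,y')\in D_j$. There is exactly one $y$ such that $(x,y)\in H_i$ and $f(x,y)$ has ordinate $y'$. Write $f(x,y)=(x',y')$. Then
\[
G_{ij}(x,y')=(x',y)
\]
defines a map $G_{ij}:D_j\to D_i$, and
\begin{equation}\label{lower}
x'\ge\lambda x,\qquad y\ge y'/\sigma .
\end{equation}
If $i=0$ or $j\ne0$, this map is affine, with $x'=\mathrm{const}\pm\lambda x$ and $y=\mathrm{const}\pm y'/\sigma$. If $i\ne0$ and $j=0$, it is given by
\begin{equation}\label{fold}
x'=q+\xi,\qquad y=t+\sigma^{-1}V(\lambda x,\xi),\qquad \xi=(-1)^i\sqrt{(\lambda x+y')/c},
\end{equation}
and then $1/3<x'<1$ and $y\ge1/3$.
\end{lemma}

\begin{proof}
The case $i=0$ is clear. The strips $f(R_3)$ and $f(R_5)$ reach every height in $[h,1]$ and no height in $J_0$.

A vertical segment of $R_4$ is mapped injectively onto an arc of a parabola with both ends in $R_2$. These ends lie on opposite sides of the line $\{x=q\}$. Indeed, this is true for the segment through $T$, and an end never lies on that line, where the parabolas have height at most $0$. So each half of the arc reaches every height in $J_0$ exactly once, and no height in $[h,1]$.

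This gives the existence and uniqueness of $y$, and the formulas. In \eqref{fold} we have $|\xi|<r$ by \eqref{param}, whence $1/3<x'<1$. Finally, \eqref{lower} is an equality for $i=0$. For $i\ne0$ we have $y\ge1/3$, and $x'>\lambda$ because $f(H_i)$ is disjoint from $f(R_1)=[0,\lambda]\times[0,1]$.
\end{proof}

\section{Geometric properties of $f$ in root coordinates}\label{sec-root}

We call $X=\sqrt x$, $Y=\sqrt y$ the \emph{root coordinates} on $\CQ$. Capital letters always denote the square roots of the corresponding coordinates, and $\wh G_{ij}(X,Y')=(X',Y)$ is the map $G_{ij}$ in root coordinates. The difference between two values of a quantity is denoted by $\Delta$. The following estimate is the heart of the paper.

\begin{proposition}\label{prop-key}
Each $\wh G_{ij}$ is $\frac12$-Lipschitz for the maximum norm, and is $C^1$ away from $(0,0)$.
\end{proposition}

\begin{proof}
Take two points $(X,Y')$ and $(\wt X,\wt Y')$ at distance $d$. For an affine branch, \eqref{lower} gives, when $X\ne\wt X$,
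\[
|\Delta X'|=\frac{\lambda|\Delta x|}{X'+\wt X'}\le\frac{\lambda|\Delta x|}{\sqrt\lambda\,(X+\wt X)}=\sqrt\lambda\,|\Delta X|\le\frac d2 .
\]
In the same way $|\Delta Y|\le\sigma^{-1/2}|\Delta Y'|\le d/2$.

For the branch \eqref{fold}, the number $\sqrt c\,|\xi|$ is the Euclidean norm of the vector $(\sqrt\lambda X,Y')$. By the triangle inequality,
\[
|\Delta\xi|\le\sqrt{(1+\lambda)/c}\;d\le d/2 .
\]
Both $x'$ and $y$ exceed $1/4$, and the square root is $1$-Lipschitz on $[1/4,1]$. Since $|\Delta x|\le2d$, we get
\[
|\Delta X'|\le|\Delta\xi|\le\frac d2,\qquad
|\Delta Y|\le\frac K\sigma\bigl(\lambda|\Delta x|+|\Delta\xi|\bigr)\le\frac12\Bigl(\frac d2+\frac d2\Bigr)=\frac d2 .
\]

As for smoothness, $\wh G_{0j}$ is linear. For $i\neq0$, the quantities $x'$ and $y$ are positive, and they are $C^1$ functions of $(X,Y')\ne(0,0)$.
\end{proof}

Let $\Sigma_3=\{0,1,2\}^\Z$, with the shift $\tau$. Given $\om\in\Sigma_3$ and an interval $I\subset\Z$, an \emph{$\om$-orbit on $I$} is a sequence of points $M_n=(x_n,y_n)\in D_{\om_n}$, $n\in I$, such that $M_n\in H_{\om_n}$ and $f(M_n)=M_{n+1}$ whenever $n,n+1\in I$. By Lemma \ref{lem-cross}, these last two conditions together say that
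\begin{equation}\label{orbit}
(X_{n+1},Y_n)=\wh G_{\om_n\om_{n+1}}(X_n,Y_{n+1}).
\end{equation}

\begin{proposition}\label{prop-orbits}
For every $\om\in\Sigma_3$ there is
\begin{enumerate}
\item[(i)] exactly one $\om$-orbit on $\Z$;
\item[(ii)] exactly one $\om$-orbit on $\{n\ge0\}$ with a prescribed $x_0\in[0,1]$;
\item[(iii)] exactly one $\om$-orbit on $\{n\le0\}$ with a prescribed $y_0\in J_{\om_0}$.
\end{enumerate}
Each $M_n$ depends continuously on $\om$ and on the prescribed coordinate.
\end{proposition}

\begin{proof}
Consider the sequences in $\prod_{n\in I}D_{\om_n}$ having the prescribed coordinate, if there is one. They form a complete space for the supremum distance in root coordinates. Given such a sequence, replace every pair $(X_{n+1},Y_n)$ by the right side of \eqref{orbit}. This assigns one new value to each coordinate that is not prescribed. By Proposition \ref{prop-key} it defines a $\frac12$-contraction of the space, and its fixed points are exactly the required orbits.

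A termwise limit of solutions of \eqref{orbit} is a solution for the limiting data. So continuity follows from uniqueness and compactness.
\end{proof}

For two $\om$-orbits on the same interval, Proposition \ref{prop-key} shows that $a_n=|\Delta X_n|$ and $b_n=|\Delta Y_n|$ satisfy
\begin{equation}\label{star}
\max(a_{n+1},b_n)\le\tfrac12\max(a_n,b_{n+1}).
\end{equation}
This inequality is unchanged if we reverse time and exchange $a$ and $b$.

\begin{lemma}\label{lem-seq}
Let $a_n,b_n\ge0$, $n\in I$, satisfy \eqref{star} whenever $n,n+1\in I$.
\begin{enumerate}
\item[(i)] If $I=\{n\ge0\}$, then either $b_n\to\infty$, or $2b_n\le a_n\le2^{-n}a_0$ for all $n$.
\item[(ii)] If $I=\{|n|\le N\}$ and all the terms are at most $1$, then $a_0,b_0\le2^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $2b_n>a_n$ for some $n$. Then the maximum on the right of \eqref{star} must be $b_{n+1}$. Hence $b_{n+1}\ge2b_n>0$ and $2b_{n+1}>a_{n+1}$, and by induction $b_n\to\infty$. If this never happens, \eqref{star} gives $a_{n+1}\le\max(a_n/2,a_{n+1}/4)$, that is, $a_{n+1}\le a_n/2$.

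(ii) Let $m_k$ be the largest of the $a_n,b_n$ with $|n|\le k$. By \eqref{star}, $m_k\le m_{k+1}/2$ for $k<N$.
\end{proof}

Every $M\in\Lambda$ has an \emph{itinerary}, that is, a sequence $\om$ with $f^n(M)\in H_{\om_n}$ for all $n$. The set $H_0$ is disjoint from $H_1\cup H_2$. A point $(x,y)\in H_1\cap H_2$ is mapped to $(q,-\lambda x)$, so it lies in $\Lambda$ only if it is $T$. The other points of the critical orbit lie in $R_1$, on the axes. Therefore each point of $\CO(Q)$ has exactly two itineraries, and each point of $\Lambda\setminus\CO(Q)$ has exactly one. By compactness, the itinerary is continuous on $\Lambda\setminus\CO(Q)$, a set which contains $\Lambda^\#$.

\section{Invariant manifolds and their size}\label{sec-manifolds}

\subsection{The stable and unstable curves}

Let $\gamma^s_\om$ be the set of points $M_0$ given by Proposition \ref{prop-orbits}(ii) as $x_0$ ranges over $(0,1]$. Let $\gamma^u_\om$ be the set of points $M_0$ given by (iii) as $y_0$ ranges over $J_{\om_0}\setminus\{0\}$. The first is a graph over the horizontal axis and the second a graph over the vertical axis. By \eqref{lower},
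\begin{equation}\label{nested}
f(\gamma^s_\om)\subset\gamma^s_{\tau\om},\qquad f^{-1}(\gamma^u_\om)\subset\gamma^u_{\tau^{-1}\om}.
\end{equation}
Lemma \ref{lem-seq}(i) and its time reversal give, for $n\ge0$,
\begin{equation}\label{contract}
\begin{aligned}
\|f^nM-f^n\wt M\|&\le3\cdot2^{-n}|X-\wt X| &&\text{if } M,\wt M\in\gamma^s_\om,\\
\|f^{-n}M-f^{-n}\wt M\|&\le3\cdot2^{-n}|Y-\wt Y| &&\text{if } M,\wt M\in\gamma^u_\om .
\end{aligned}
\end{equation}

\begin{proposition}\label{prop-C1}
In root coordinates, $\gamma^s_\om$ and $\gamma^u_\om$ are graphs of $C^1$ functions, with $|dY/dX|\le\frac12$ and $|dX/dY|\le\frac12$ respectively. These derivatives are jointly continuous in $\om$ and in the variable.
\end{proposition}

\begin{proof}
We treat $\gamma^s_\om$; the other case follows by reversing time. Fix $\om$ and $X_0>0$, and let $(X_n,Y_n)_{n\ge0}$ be the corresponding orbit. All the $X_n$ are positive by \eqref{lower}, so we may consider the linearised equation
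\begin{equation}\label{linear}
(\alpha_{n+1},\beta_n)=D\wh G_{\om_n\om_{n+1}}(X_n,Y_{n+1})\,(\alpha_n,\beta_{n+1}),\qquad n\ge0 .
\end{equation}
For any solution, $|\alpha_n|$ and $|\beta_n|$ satisfy \eqref{star}. By Lemma \ref{lem-seq}(i), a bounded solution with $\alpha_0=0$ vanishes. So there is at most one bounded solution with $\alpha_0=1$.

Now let $\om^k\to\om$, and for each $k$ take two distinct points of $\gamma^s_{\om^k}$ whose first root coordinates tend to $X_0$. Their orbits converge termwise to $(X_n,Y_n)$. By Lemma \ref{lem-seq}(i), the quotients $(\Delta X_n,\Delta Y_n)/\Delta X_0$ are bounded by $1$, and $|\Delta Y_0/\Delta X_0|\le\frac12$. Subtracting the two equations \eqref{orbit}, we see that every termwise limit of these quotients along a subsequence is a bounded solution of \eqref{linear} with $\alpha_0=1$. By uniqueness, $\Delta Y_0/\Delta X_0$ converges to a limit that depends only on $(\om,X_0)$.

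Taking $\om^k=\om$ and keeping one of the points fixed shows that this limit is the derivative. Since derivatives at nearby $(\om^k,X_0^k)$ are approximated by such quotients, the derivative is jointly continuous.
\end{proof}

Returning to the coordinates $(x,y)$, the curves are again $C^1$ graphs whose derivatives are jointly continuous, and
\begin{equation}\label{slopes}
\Bigl|\frac{dy}{dx}\Bigr|\le\frac12\sqrt{\frac yx}\ \text{ on }\gamma^s_\om,\qquad
\Bigl|\frac{dx}{dy}\Bigr|\le\frac12\sqrt{\frac xy}\ \text{ on }\gamma^u_\om .
\end{equation}

\begin{lemma}\label{lem-splitting}
If $M\in\Lambda^\#$ has itinerary $\om$, then $E^s(M)$ and $E^u(M)$ are the tangent lines to $\gamma^s_\om$ and $\gamma^u_\om$ at $M$. They are transverse and depend continuously on $M$.
\end{lemma}

\begin{proof}
By \eqref{contract}, the tangent line to $\gamma^s_\om$ is contained in $E^s(M)$. To get equality it is enough to find one vector with unbounded forward iterates. Write $f^n(M)=(x_n,y_n)$.

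If some $y_n$ vanishes, the orbit ends on the bottom side, where $Df=\operatorname{diag}(\lambda,\sigma)$, and such a vector exists. Otherwise the root coordinates are smooth along the forward orbit. In these coordinates the iterates of a vertical vector solve \eqref{linear} with $\alpha_0=0\ne\beta_0$, so $|\beta_n|\to\infty$ by Lemma \ref{lem-seq}(i). Their vertical components in the original coordinates are $2Y_n\beta_n$. These are unbounded, because the orbit leaves $R_1$ infinitely often and then $y_n\ge1/3$.

The argument for $E^u(M)$ is the same: either the backward orbit ends on the left side, or $x_{-n}>\lambda$ infinitely often. Transversality follows from \eqref{slopes}, and continuity from Proposition \ref{prop-C1}.
\end{proof}

\subsection{Proof of Theorem A}

For $M\in\Lambda^\#$ with itinerary $\om$, put
\[
W^s(M)=\bigcup_{n\ge0}f^{-n}(\gamma^s_{\tau^n\om}),\qquad
W^u(M)=\bigcup_{n\ge0}f^{n}(\gamma^u_{\tau^{-n}\om}).
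\]
If the forward (respectively backward) orbit of $M$ converges to $S$ or to $P$, the union is one branch of the stable (respectively unstable) manifold of that saddle. In this case we take the whole manifold instead.

By \eqref{nested} the unions are increasing, so they are injectively immersed $C^1$ curves. They satisfy $f(W^{s,u}(M))=W^{s,u}(fM)$ whenever $fM\in\Lambda^\#$. The exponential convergence follows from \eqref{contract}, and the tangency to $E^s(M)$ and $E^u(M)$ from Lemma \ref{lem-splitting}.

It remains to choose $l$. Call $\rho\in(0,1]$ \emph{admissible at $M$} if the arcs $W^s_\rho(M)$ and $W^u_\rho(M)$ exist, and their tangent vectors $v^s+v^u\in E^s(M)\oplus E^u(M)$ satisfy $\|v^u\|\le\frac13\|v^s\|$ along the first arc and $\|v^s\|\le\frac13\|v^u\|$ along the second. The two arcs are then graphs of the kind required, and every smaller positive number is admissible too.

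\medskip\noindent
\textbf{Claim.} \emph{Every $M\in\Lambda^\#$ has a neighbourhood in $\Lambda^\#$ on which one and the same $\rho$ is admissible.}

\medskip
Suppose first that $M\ne P$. Then $x_k<1$ for some $k\ge0$, since otherwise the forward orbit stays in $R_5$ with $x_n=1$, and $M=P$. Likewise $y_{-m}\notin\{\sigma^{-1},h,1\}$ for some $m\ge0$: these three heights are all mapped to height $1$, so otherwise the backward orbit stays on the top side, and $M=P$. Thus $f^k(M)$ is an interior point of $\gamma^s_{\tau^k\om}$, and $f^{-m}(M)$ is an interior point of $\gamma^u_{\tau^{-m}\om}$.

For $M'$ near $M$, with itinerary $\om'$, take the arcs of $\gamma^s_{\tau^k\om'}$ and $\gamma^u_{\tau^{-m}\om'}$ over fixed small intervals centred at $x_k$ and $y_{-m}$. Their images under $f^{-k}$ and $f^m$ are arcs of $W^s(M')$ and $W^u(M')$ through $M'$. By Proposition \ref{prop-C1}, they vary continuously with $M'$ in the $C^1$ topology. As the splitting is continuous, the claim holds at $M$.

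At the corner $P$ we use the usual inclination argument, which we give for $W^u$; for $W^s$, use $f^{-1}$. Let $\CC$ be the cone $\{|v_1|\le|v_2|/4\}$. Take $\eta$ so small that $Df$ maps $\CC$ into itself and expands its vectors within distance $2\eta$ of $P$, that $W^u_{2\eta}(P)$ is tangent to $\CC$, and that $E^u$ lies strictly inside $\CC$ on $Z=\Lambda\cap\overline B(P,\eta)$. For $\rho\le\eta$, consider the property
\[
\text{$W^u_\rho(M')$ exists and is tangent to $\CC$.}
\]
It passes from $M'\in Z$ to $f(M')$. For small $\rho$ it holds on the closure of $Z\setminus f(Z)$, by the $C^1$ continuity just proved, because this compact set does not contain $P$. It also holds at the points whose whole past lies in $Z$, since they belong to $W^u_\eta(P)$. Hence it holds throughout $Z$. Near $P$ the splitting is close to the coordinate axes, so vectors of $\CC$ satisfy $\|v^s\|\le\frac13\|v^u\|$. This proves the claim.

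\medskip
Let $L(M)$ be the supremum of the numbers admissible at $M=(x,y)$, and set
\[
l(M)=\frac{xy}{2}\,\inf_{M'\in\Lambda^\#}\bigl(L(M')+\|M-M'\|\bigr).
\]
The infimum is a $1$-Lipschitz function of $M$. It is positive by the claim, and it is at most $L(M)\le1$. So $l$ is continuous, positive and admissible. It tends to $0$ at the axes, which contain the critical orbit. \qed

\subsection{The size near the tangency}

Theorem A does not prescribe $l$, but in \cite{LR} the local manifolds have size proportional to $|x-q|$ on the set $A=f(R_4)\cap R_1$. We add a complement, not used elsewhere, which shows that this size is not lost here. Its extra hypotheses are among those of \cite{LR}.

\begin{proposition}
Assume also that $c\ge400$ and $c(\lambda+\sigma^{-1})\le1$. Then, for some $\eps>0$, one can take $l(M)=\eps|x-q|$ on $A\cap\Lambda^\#$.
\end{proposition}

\begin{proof}
The set $A\cap\Lambda^\#$ is open and closed in $\Lambda^\#$, so we only have to check admissibility. Put $\xi=x-q$. From $c\xi^2=y+\lambda x_{-1}$ we get $c|\xi|\le1$ and $\sqrt y,\sqrt{\lambda x_{-1}}\le\sqrt c\,|\xi|$. We follow both manifolds from $M$ while their abscissa $q+\zeta$ satisfies $|\zeta-\xi|\le\eps|\xi|$. Here $\eps\le1/40$ is small enough to ensure $|\zeta|<r$.

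On $\gamma^s_\om$, Proposition \ref{prop-C1} gives $Y\le\sqrt c\,|\xi|+\frac12|\zeta-\xi|\le2\sqrt c\,|\xi|$. By \eqref{slopes}, the slope is at most $2\sqrt c\,|\xi|\le c|\xi|/10$ in modulus.

Next, let $(U^2,v)$ run along $\gamma^u_{\tau^{-1}\om}$ in $R_4$, with image $(q+\zeta,\,c\zeta^2-\lambda U^2)$. We have $|dU|\le\frac12|dv|$ by Proposition \ref{prop-C1}, and $|dv|\le\frac14|dU|+\frac12|d\zeta|$ because $v=t+\sigma^{-1}V(\lambda U^2,\zeta)$. So $\zeta$ is a parameter on the curve and $|dU/d\zeta|\le\frac12$, which gives $\sqrt\lambda\,U\le2\sqrt c\,|\xi|$. The slope $2c\zeta-2\lambda U\,dU/d\zeta$ of the image therefore differs from $2c\xi$ by at most $(2c\eps+\sqrt c)|\xi|\le c|\xi|/10$. For small $\eps$ this arc covers the whole range of $\zeta$: its height stays below $\sigma^{-1}+3\eps$, while the top and bottom of $R_4$ are mapped into a compact subset of $R_2$.

Thus two slopes on the same arc differ by at most $c|\xi|/5$, two slopes on different arcs differ by at least $9c|\xi|/5$, and all slopes are at most $2.1$ in modulus. The ratios in the definition of admissibility are then at most $\frac19\sqrt{1+2.1^2}<\frac13$.
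\end{proof}

\section{Symbolic coding and equilibrium states}\label{sec-thermo}

\subsection{The semi-conjugacy}

Let $\Theta(\om)$ be the point $M_0$ of the unique $\om$-orbit on $\Z$.

\begin{proposition}\label{prop-coding}
The map $\Theta:\Sigma_3\to\Lambda$ is onto and H\"older continuous, and $\Theta\circ\tau=f\circ\Theta$. Points of $\CO(Q)$ have two preimages, and all other points of $\Lambda$ have one.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-orbits}(i), $\Theta(\om)$ is the only point of $\Lambda$ with itinerary $\om$. So $\Theta\circ\tau=f\circ\Theta$, and the preimages of a point are its itineraries, which were counted at the end of Section \ref{sec-root}.

Suppose that $\om_n=\wt\om_n$ for $|n|\le N$. By Lemma \ref{lem-seq}(ii), the root coordinates of $\Theta(\om)$ and $\Theta(\wt\om)$ differ by at most $2^{-N}$. Hence $\|\Theta(\om)-\Theta(\wt\om)\|\le4\cdot2^{-N}$.
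\end{proof}

\subsection{Proof of Theorem B}

We use the following classical theorem \cite[Chapter 1, in particular Proposition 1.14 and Theorem 1.22]{Bowen}. \emph{A H\"older continuous function on $\Sigma_3$ has exactly one equilibrium state for $\tau$. This measure is mixing and gives positive mass to every cylinder.}

The sets $\CO(Q)$ and $\Theta^{-1}(\CO(Q))$ are countable and contain no periodic point, so they are null for every invariant probability measure. Between their complements, $\Theta$ is a homeomorphism conjugating $\tau$ to $f$. Therefore $\nu\mapsto\Theta_*\nu$ is a bijection between the invariant probability measures of the two systems, and
\[
h_{\Theta_*\nu}(f)+\int\varphi\,d(\Theta_*\nu)=h_\nu(\tau)+\int\varphi\circ\Theta\,d\nu .
\]
The function $\varphi\circ\Theta$ is H\"older continuous, so the right side has exactly one maximiser $\nu_\varphi$. Then $\mu_\varphi=\Theta_*\nu_\varphi$ is the only equilibrium state of $\varphi$, and it is mixing. If an open set meets $\Lambda$, its preimage under $\Theta$ is open and nonempty, so it contains a cylinder and has positive measure. \qed

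\end{document}
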